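\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[top=25mm,bottom=25mm,left=27mm,right=27mm]{geometry}

\setenumerate[1]{label=\arabic*.}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bQ}{\overline{\mathbb{Q}}}
\newcommand{\Proj}{\mathrm{Proj}}

\begin{document}
\title[A short proof of Bharadwaj's vanishing criterion]{A short proof of Bharadwaj's criterion for the vanishing of Dirichlet series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11J72, 11M99}

\begin{abstract}
Bharadwaj characterised the rational valued periodic functions $f$ with $\sum f(n)/n=0$ by one imprimitivity condition for each divisor of the period and one linear equation for each prime divisor. We give a short proof whose only deep inputs are Baker's theorem and Dirichlet's theorem that $L(1,\chi)\neq 0$. Both kinds of conditions express the vanishing of the Fourier coefficients of a single function on $(\Z/N\Z)^*$. The proof needs neither the non-vanishing theorem of Baker, Birch and Wirsing nor any property of cyclotomic units. The same computation gives Okada's criterion and, under the Chowla--Milnor conjecture, the criterion at integers greater than one.
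\end{abstract}
\maketitle

\section{Introduction}\label{SEC:INTRO}
A conjecture of Erd\H{o}s, recorded by Livingston \cite{LIVINGSTON}, predicts that $\sum_{n\ge1}f(n)/n\neq0$ if $f$ has period $N>1$, vanishes at the multiples of $N$ and takes the values $\pm1$ elsewhere. It belongs to a circle of questions going back to Chowla: for which rational valued periodic $f$ does $L(s,f)=\sum_{n\ge 1}f(n)n^{-s}$ vanish at $s=1$? The basic result is due to Baker, Birch and Wirsing \cite{BBW}.

\begin{Th}[Baker, Birch and Wirsing]\label{TH:BBW}
Suppose that $f$ is rational valued of period $N$ and vanishes at every $n$ with $1<(n,N)<N$. If $L(1,f)=0$, then $f$ is identically zero.
\end{Th}

Okada \cite{OKADA} used this theorem to decide the vanishing of $L(1,f)$ with no restriction on the support of $f$, and Chatterjee and Murty \cite{CM} later reproved his criterion. Bharadwaj \cite{BHARADWAJ} found a different criterion, arranged by conductors, and applied it to new cases of the conjecture of Erd\H{o}s. That criterion is the main theorem of his paper, and our aim is to prove it more simply. References to numbered items of \cite{BHARADWAJ} are to the arXiv version.

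\subsection{The vanishing condition for $L(1,f)$}
A function of period $m$ is of \emph{Dirichlet type} if it vanishes at the integers not coprime to $m$. Such a function is uniquely a linear combination of the Dirichlet characters mod $m$. We write $\chi_{0,m}$ for the principal character mod $m$.

\subsubsection{Definitions and Notations for Theorem \ref{TH:MAIN}}
These follow \cite{BHARADWAJ}.
\begin{enumerate}
\item If $g$ has period $m$ and $(a,m)=1$, then $\sigma_a^{-1}g$ is the function $n\mapsto g(an)$. We call it a \emph{twist} of $g$.
\item If $f$ has period $N$ and $d\mid N$, we put
\[ f_d(n):=f(dn)\chi_{0,N/d}(n),\qquad M_d:=\sum_{n=1}^{N/d}f_d(n). \]
Thus $f_d$ is of Dirichlet type with period $N/d$, and $M_d$ is the sum of $f(r)$ over the $r$ with $1\le r\le N$ and $(r,N)=d$.
\item The exponent of $p$ in $n$ is $v_p(n)$. The symbol $\mathbf{1}_p^N(n)$ is $1$ if $v_p(n)<v_p(N)$ and $0$ otherwise. For $d\mid N$, it is $1$ exactly when $p\mid N/d$.
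\end{enumerate}

\begin{Def}\label{DEF:PROJ}
Let $g=\sum_{\psi \bmod m}c_\psi\psi$ be of Dirichlet type with period $m$. It is \emph{imprimitive} mod $m$ if $\sum_{n=1}^m g(n)\chi(n)=0$ for every primitive character $\chi$ mod $m$. For $e\mid m$, its \emph{projection} to period $e$ is
\[ \Proj_e^m(g):=\sum_{\psi \bmod e}c_{\psi\chi_{0,m}}\,\psi. \]
\end{Def}

\begin{Th}[{Bharadwaj \cite[Theorem 4]{BHARADWAJ}}]\label{TH:MAIN}
Suppose that $f$ is rational valued of period $N$ and that $\sum_{n\ge1} f(n)/n$ converges. Then $L(1,f)=0$ if and only if both of the following hold.

For every divisor $D$ of $N$,
\begin{equation}\label{EQN:VD}
h_D:=\sum_{d\mid D}\frac1d\prod_{\substack{p\mid N/d\\ p\nmid N/D}}\Big(1-\frac{\sigma_p^{-1}}{p}\Big)\Proj_{N/D}^{N/d}(f_d)\ \text{ is imprimitive mod } N/D. \tag{$V_D'$}
\end{equation}

For every prime divisor $p$ of $N$,
\begin{equation}\label{EQN:VP}
A_p:=\sum_{d\mid N}M_d\Big(v_p(d)-\frac{\mathbf{1}_p^N(d)}{p-1}\Big)=0. \tag{$V_p^{\mathrm{pr}}$}
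\end{equation}
\end{Th}

\subsection{Ingredients and comparison with earlier methods}
We expand the function $a\mapsto L(1,\sigma_a^{-1}f)$ in the characters of $(\Z/N\Z)^*$. Its constant term is $-N^{-1}\sum_{p} A_p\log p$. Its other coefficients are the coefficients of the primitive characters in the functions $h_D$, multiplied by the non-zero numbers $L(1,\chi)$. By Baker's theorem, this function vanishes everywhere as soon as it vanishes at $a=1$. Both directions of Theorem \ref{TH:MAIN} follow together.

\begin{enumerate}
\item \textbf{What is borrowed:} The vanishing of the twists (Lemma \ref{LEM:TWIST}) is due to Baker, Birch and Wirsing \cite[Lemma 4]{BBW}; see also \cite[Corollary 1]{CM}. Chatterjee and Murty \cite[Section 4]{CM} combine it with orthogonality and $L(1,\chi)\ne0$ in their proof of Okada's criterion, and theirs is the argument closest to ours. The finite expansion $L(s,f)=\sum_\chi P_\chi(s)L(s,\chi)$ is due to Saias and Weingartner \cite[Theorem 1]{SW}, who build on Codec\`a, Dvornicich and Zannier \cite{CDZ}. We prove both the lemma and the expansion below. Our contribution is to put them together and to recognise \eqref{EQN:VD} and \eqref{EQN:VP} as the statement that each summand $P_\chi(s)L(s,\chi)$ vanishes at $s=1$.

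\item \textbf{Comparison with the original proof:} Bharadwaj obtains what amounts to the case $a=1$ of our formula \eqref{EQN:FOURIER}, including the coefficients of the numbers $\log p$. He then has to separate its terms, and does so in two stages. He first splits off the principal characters, using a theorem that writes the remaining terms through logarithms of units, and a lemma on the independence of these from logarithms of primes \cite[Proposition 1, Lemma 1]{BHARADWAJ}. He then separates the conductors, by comparing spaces of $L$-values at different periods \cite[Lemma 2, Corollary 3]{BHARADWAJ} and applying Theorem \ref{TH:BBW}. When $a$ is kept as a variable, the linear independence of characters replaces both stages. In particular Theorem \ref{TH:BBW}, whose use is described as unavoidable in \cite[Section 1.2]{BHARADWAJ}, becomes a consequence.

\item \textbf{Comparison with the route through Okada's criterion:} One could also prove Okada's criterion as in \cite{CM} and then translate it into Theorem \ref{TH:MAIN}. That proof works with infinite series over the integers composed of primes dividing $N$. It extracts the conditions at the primes from these series by a case by case count of solutions of congruences \cite[Section 5]{CM}. Our $P_\chi$ are finite sums, one logarithmic derivative takes the place of that count, and no translation is needed.
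\end{enumerate}

\subsection{Organisation of the paper}
Section \ref{SEC:PRELIM} lists the facts we quote and proves the lemma on twists. Section \ref{SEC:PROOF} proves Theorem \ref{TH:MAIN}. The remaining sections contain only consequences: Okada's criterion and the criterion at $k>1$ in Section \ref{SEC:K}, and Theorem \ref{TH:BBW} in Section \ref{SEC:COMMENTS}.

\subsection{Notations}
The letter $p$ always denotes a prime, $a$ denotes a positive integer coprime to $N$, and $\zeta_N=e^{2\pi i/N}$. We write $X$ for the set of primitive characters whose conductor divides $N$. It includes the character $1$ of conductor one, whose $L$-function is $\zeta(s)$.

\section{Basic facts}\label{SEC:PRELIM}
\subsection{Preliminaries}
Let $g$ have period $N$. By partial summation, $\sum g(n)/n$ converges exactly when $\sum_{n=1}^Ng(n)=0$, and it then equals $\lim_{s\to1^+}L(s,g)$. Twisting preserves this condition.

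We use the following standard facts on characters (see \cite{DAVENPORT}). For $m\mid N$, each character mod $m$ equals $\chi\chi_{0,m}$ for a unique $\chi\in X$ of conductor dividing $m$, and
\begin{equation}\label{EQN:EULER}
L(s,\chi\chi_{0,m})=L(s,\chi)\prod_{p\mid m}\Big(1-\frac{\chi(p)}{p^s}\Big).
\end{equation}
In particular, the functions $a\mapsto\chi(a)$ with $\chi\in X$ are the distinct characters of $(\Z/N\Z)^*$, so they are linearly independent. For $\chi\ne1$, Dirichlet's theorem states that $L(1,\chi)\neq0$.

\subsection{A consequence of Baker's Theorem}
\begin{Th}[{Baker \cite[Theorem 2.1]{BAKER}}]\label{TH:BAKER}
Logarithms of non-zero algebraic numbers that are linearly independent over $\Q$ are linearly independent over $\bQ$.
\end{Th}

\begin{Lemma}[Baker, Birch and Wirsing]\label{LEM:TWIST}
If $f$ is rational valued of period $N$ and $L(1,f)=0$, then $L(1,\sigma_a^{-1}f)=0$ for every $a$ coprime to $N$.
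\end{Lemma}
\begin{proof}
Put $F(x)=N^{-1}\sum_{m=1}^Nf(m)x^m\in\Q[x]$, so that $F(1)=0$. Choose $c\ge1$ with $ac\equiv1 \bmod N$. Finite Fourier inversion, followed by the substitution $b\mapsto bc$, gives
\[ f(an)=\sum_{b=1}^{N-1}F(\zeta_N^{b})\zeta_N^{-abn}=\sum_{b=1}^{N-1}F(\zeta_N^{bc})\zeta_N^{-bn}. \]
For $1\le b<N$, the number $\ell_b:=\sum_{n\ge1}\zeta_N^{-bn}/n$ is a logarithm of $(1-\zeta_N^{-b})^{-1}$. Choose among the $\ell_b$ a basis $\lambda_1,\dots,\lambda_t$ of their $\Q$-span, and write $\ell_b=\sum_j r_{bj}\lambda_j$ with $r_{bj}\in\Q$. Then
\[ L(1,\sigma_a^{-1}f)=\sum_{b=1}^{N-1}F(\zeta_N^{bc})\,\ell_b=\sum_{j=1}^tR_j(\zeta_N^c)\,\lambda_j, \]
where the polynomials $R_j(x):=\sum_b r_{bj}F(x^b)\in\Q[x]$ do not depend on $a$. Taking $a=c=1$, we get $R_j(\zeta_N)=0$ for all $j$ from Theorem \ref{TH:BAKER}. Hence every $R_j$ also vanishes at each conjugate $\zeta_N^c$ of $\zeta_N$.
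\end{proof}

\section{Proof of Theorem \ref{TH:MAIN}}\label{SEC:PROOF}
For each $d\mid N$, expand $f_d$ in the characters mod $N/d$:
\[ f_d=\sum_{\chi\in X}c_d(\chi)\,\chi\chi_{0,N/d}, \]
with $c_d(\chi)=0$ unless the conductor of $\chi$ divides $N/d$. For $\chi\in X$, define the Dirichlet polynomial
\begin{equation}\label{EQN:P}
P_\chi(s):=\sum_{d\mid N}\frac{c_d(\chi)}{d^s}\prod_{p\mid N/d}\Big(1-\frac{\chi(p)}{p^s}\Big).
\end{equation}
Every positive integer is uniquely of the form $dn$ with $d\mid N$ and $(n,N/d)=1$. So \eqref{EQN:EULER} gives, for $(a,N)=1$ and $s>1$,
\begin{equation}\label{EQN:EXPANSION}
L(s,\sigma_a^{-1}f)=\sum_{d\mid N}\frac1{d^s}\sum_{n\ge1}\frac{f_d(an)}{n^s}=\sum_{\chi\in X}\chi(a)P_\chi(s)L(s,\chi).
\end{equation}

\begin{proof}[Proof of Theorem \ref{TH:MAIN}]
We express the two conditions through the $P_\chi$, and then let $s\to1^+$ in \eqref{EQN:EXPANSION}.

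\textbf{The conditions at the divisors:} Let $\chi$ be primitive mod $N/D$. For $d\mid D$, its coefficient in $\Proj_{N/D}^{N/d}(f_d)$ is $c_d(\chi)$ by definition, and applying $\sigma_p^{-1}$ multiplies the coefficient of $\chi$ by $\chi(p)$. Moreover $c_d(\chi)=0$ for $d\nmid D$, and $\chi(p)=0$ for $p\mid N/D$. Comparing with \eqref{EQN:P}, we see that the coefficient of $\chi$ in $h_D$ is $P_\chi(1)$. Since $\overline{\chi}$ is primitive whenever $\chi$ is, orthogonality gives
\begin{equation}\label{EQN:DICTIONARY}
\text{\eqref{EQN:VD}}\iff P_\chi(1)=0\ \text{ for every $\chi\in X$ of conductor $N/D$.}
\end{equation}

\textbf{The conditions at the primes:} For the character $1$ we have $c_d(1)=M_d/\varphi(N/d)$. At $s=1$, the function $d^{-s}\prod_{p\mid N/d}(1-p^{-s})$ has value $\varphi(N/d)/N$ and logarithmic derivative
\[ -\log d+\sum_{p\mid N/d}\frac{\log p}{p-1}=-\sum_{p\mid N}\Big(v_p(d)-\frac{\mathbf{1}_p^N(d)}{p-1}\Big)\log p. \]
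Therefore
\[ P_1(1)=\frac1N\sum_{d\mid N}M_d=\frac1N\sum_{n=1}^Nf(n)=0,\qquad P_1'(1)=-\frac1N\sum_{p\mid N}A_p\log p. \]
By the first equation, $(V_N')$ always holds. By the second, and unique factorisation, $P_1'(1)=0$ if and only if all the rational numbers $A_p$ vanish.

\textbf{Comparing coefficients:} Since $P_1(1)=0$ and $(s-1)\zeta(s)\to1$, letting $s\to1^+$ in \eqref{EQN:EXPANSION} gives
\begin{equation}\label{EQN:FOURIER}
L(1,\sigma_a^{-1}f)=P_1'(1)+\sum_{\substack{\chi\in X\\ \chi\neq1}}P_\chi(1)L(1,\chi)\,\chi(a).
\end{equation}
By Lemma \ref{LEM:TWIST}, $L(1,f)=0$ if and only if \eqref{EQN:FOURIER} vanishes for all $a$ coprime to $N$. The characters are linearly independent and $L(1,\chi)\ne0$, so this happens if and only if $P_1'(1)=0$ and $P_\chi(1)=0$ for all $\chi\neq1$ in $X$. By the two previous steps, these are the conditions \eqref{EQN:VP} for all $p\mid N$ and \eqref{EQN:VD} for all $D\mid N$.
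\end{proof}

\section{Okada's criterion and vanishing at $k>1$}\label{SEC:K}
Let $f$ be any rational valued function of period $N$; note that \eqref{EQN:EXPANSION} does not require convergence at $s=1$. Let $\mathcal{M}(N)$ be the set of positive integers all of whose prime factors divide $N$. Each $P_\chi$ involves only terms $m^{-s}$ with $m\in\mathcal{M}(N)$. The two sides of \eqref{EQN:EXPANSION} have the same Dirichlet coefficients, and keeping those indexed by $\mathcal{M}(N)$ gives
\[ K_s(a):=\sum_{m\in\mathcal{M}(N)}\frac{f(am)}{m^s}=\sum_{\chi\in X}\chi(a)P_\chi(s)\prod_{p\mid N}\Big(1-\frac{\chi(p)}{p^s}\Big)^{-1}, \]
with absolute convergence for $s>0$. Hence, for each $s>0$,
\begin{equation}\label{EQN:K}
K_s(a)=0\ \text{ for all $a$ coprime to $N$}\iff P_\chi(s)=0\ \text{ for all }\chi\in X.
\end{equation}
This yields Okada's criterion in the form given by Saradha and Tijdeman \cite{ST}.

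\begin{Cor}[Okada]\label{COR:OKADA}
Put $\epsilon(r,p)=v_p(r)$ if $v_p(r)<v_p(N)$, and $\epsilon(r,p)=v_p(N)+\frac1{p-1}$ otherwise. Suppose that $\sum f(n)/n$ converges. Then $L(1,f)=0$ if and only if $K_1(a)=0$ for all $a$ coprime to $N$ and $\sum_{r=1}^Nf(r)\epsilon(r,p)=0$ for all $p\mid N$.
\end{Cor}
\begin{proof}
By \eqref{EQN:DICTIONARY} and \eqref{EQN:K}, the first family of equations is equivalent to the family \eqref{EQN:VD}. If $(r,N)=d$, then $\epsilon(r,p)=v_p(d)+(1-\mathbf{1}_p^N(d))/(p-1)$. As $\sum_dM_d=0$, it follows that $\sum_{r=1}^Nf(r)\epsilon(r,p)=A_p$. Now apply Theorem \ref{TH:MAIN}.
\end{proof}

We next recover the conditional criterion of \cite[Theorem 7]{BHARADWAJ}. Its hypothesis is the Chowla--Milnor conjecture \cite{MILNOR} for the given $N$ and $k$. The passage from $f$ to $K_k$ in the proof is Okada's rearrangement, which also appears in \cite[Section 7]{BHARADWAJ}.

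\begin{Th}[Bharadwaj]\label{TH:K}
Let $k>1$ be an integer, and assume that the Hurwitz zeta values $\zeta(k,a/N)$ with $1\le a\le N$ and $(a,N)=1$ are linearly independent over $\Q$. Then a rational valued $f$ of period $N$ satisfies $L(k,f)=0$ if and only if, for every divisor $D$ of $N$,
\[ \sum_{d\mid D}\frac1{d^k}\prod_{\substack{p\mid N/d\\ p\nmid N/D}}\Big(1-\frac{\sigma_p^{-1}}{p^k}\Big)\Proj_{N/D}^{N/d}(f_d)\ \text{ is imprimitive mod } N/D. \]
\end{Th}
\begin{proof}
As in the proof of \eqref{EQN:DICTIONARY}, a primitive character $\chi$ mod $N/D$ has coefficient $P_\chi(k)$ in the displayed function. By \eqref{EQN:K}, the conditions therefore say that all the $K_k(a)$ vanish. Writing each positive integer as an element of $\mathcal{M}(N)$ times an integer coprime to $N$, we find
\[ L(k,f)=N^{-k}\sum_{\substack{1\le a\le N\\ (a,N)=1}}K_k(a)\,\zeta(k,a/N). \]
So it is enough to show that $K_k(a)\in\Q$. The function $K_k$ is obtained from $f$ by applying, for each $p\mid N$, the operator that sends $g$ to $n\mapsto\sum_{j\ge0}p^{-jk}g(p^jn)$. This operator preserves rational valued functions of period $N$, because $g(p^jn)$ is eventually periodic in $j$.
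\end{proof}

\begin{Rem}
The statement in \cite{BHARADWAJ} omits the divisor $D=1$, which has to be included. For $N=3$, the non-principal character satisfies the condition for $D=3$, although its $L$-function does not vanish at $k$.
\end{Rem}

\section{Further comments}\label{SEC:COMMENTS}
\begin{itemize}
\item Theorem \ref{TH:BBW} follows from Section \ref{SEC:PROOF}. We may assume $N>1$. The hypothesis says that $f_d=0$ for $1<d<N$. Hence $M_1=-M_N=-f(N)$, and $A_p=f(N)\big(v_p(N)+\frac1{p-1}\big)$ for $p\mid N$. Thus $L(1,f)=0$ forces $f(N)=0$. For every $\chi\in X$ we are left with $0=P_\chi(1)=c_1(\chi)\prod_{p\mid N}(1-\chi(p)/p)$, so $f_1=0$ as well.

\item Rationality of $f$ was used twice in proving Theorem \ref{TH:MAIN}: to pass from $R_j(\zeta_N)=0$ to $R_j(\zeta_N^c)=0$, and to pass from $\sum_pA_p\log p=0$ to $A_p=0$. Suppose instead that $f$ takes values in a number field over which the $N$-th cyclotomic polynomial is irreducible, which is the setting of \cite{BBW}. The first step is unchanged, and the second follows from Theorem \ref{TH:BAKER}. So Theorems \ref{TH:BBW} and \ref{TH:MAIN} and Corollary \ref{COR:OKADA} hold for these functions with the same proofs.
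\end{itemize}

\end{document}
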